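\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ddbar}{i\partial\bar\partial}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of the optimal $L^2$ extension theorem]
{A short proof of the Guan--Zhou $L^{2}$ extension theorem with optimal estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the two main theorems of Guan and Zhou on $L^2$
extension with optimal estimate, in their full generality. The estimate comes
from one application of H\"ormander's inequality to a minimal extension. No
twisted estimate, cut-off extension, differential equation or positivity
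theorem for direct images is needed.
\end{abstract}

\maketitle

\section{Background and notations}

Let $S$ be a closed subvariety of a complex manifold $M$. The $L^2$ extension
problem asks for a holomorphic extension to $M$ of a section given on $S$, with
the best possible $L^2$ bound. Ohsawa and Takegoshi \cite{OT} obtained a uniform
bound. B{\l}ocki \cite{Bl} found the optimal one for hyperplane sections of
pseudoconvex domains. Guan and Zhou \cite{GZ} found it for vector bundles,
general weights $c(-\Psi)$, and polar functions $\Psi$ which need not be
plurisubharmonic.

The known proofs of optimal estimates follow three lines. The first cuts off an
arbitrary extension near $S$ and corrects it by solving a $\dbar$-equation. In
\cite{Bl,GZ} the auxiliary weights for this equation come from a system of
ODEs; Ohsawa \cite{Oh15,Oh17} gave other proofs of important cases, and removed
the ODEs. The second, due to Berndtsson and Lempert \cite{BL}, combines
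Berndtsson's positivity theorem for direct images \cite{Be} with duality and an
asymptotic estimate of dual norms. It was shortened by Hosono \cite{Ho} and
adapted to other weights by Nguyen and Wang \cite{NW}. The third, due to
Albesiano \cite{Al} and, for the optimal constant, Takakura \cite{Ta}, first
proves a division theorem.

In the present paper we estimate a minimal extension directly. Put $t=-\Psi$ and
$H=he^{-\Psi}$, and let $q$ be a suitable log-concave function. If $F$ minimizes
$\int q'(t)|F|^2_H$ among the extensions, then H\"ormander's inequality for
$(q'/q)(t)F$ reduces to
\[
\int q''(t)|F|^2_H\le 0 .
\]
Take $q=1-e^{-\eps Q}$, where $Q''(x)=c(x)e^{-x}$. Then $q''$ has two terms. The
positive one gives the norm to be estimated. The negative one is bounded by a
multiple of the quantity that $F$ minimizes, so there we may replace $F$ by any
fixed extension. Letting $\eps\to0$ gives the theorem.

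Several ingredients are borrowed. Multiplying a minimal solution by a function,
to make it minimal for another weight, is a device of Berndtsson and Charpentier
\cite{BC}; Chen \cite{Ch} and B{\l}ocki \cite{Bl} used it for the solution of
the cut-off $\dbar$-equation. H\"ormander's inequality is applied to a function
times a holomorphic section in \cite{Be}. The comparison of a minimal extension
with a fixed one, in a weight concentrating near $S$, comes from
\cite{BL,MV,Ho}. The functions $-\log Q'$ and $Q/Q'$ are the solutions of the
ODEs of \cite{GZ}. What appears to be new is the displayed inequality for the
minimal extension itself, together with the choice of $q$.

Section 2 states the theorems and Section 3 contains the lemmas. The estimate is
proved in Subsection 4.1. The rest of Section 4 removes the exceptional set
allowed in \cite{GZ} and checks that the constants are optimal.

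\medskip

We use the setting of \cite{GZ,Oh01}. Let $M$ be connected, of dimension $n$,
with a continuous volume form $dV_M$, and let $\emptyset\ne S\ne M$. For
$A\in(-\infty,+\infty]$, the class $\#_A(S)$ consists of the upper
semicontinuous $\Psi:M\to[-\infty,A)$ with the following properties. The set
$\Psi^{-1}(-\infty)$ is closed and contains $S$. Near each regular point of $S$
there are coordinates in which $S=\{z''=0\}$, $z''\in\mathbb C^k$, and
$\Psi-k\log|z''|^2$ is bounded off $S$.

Let $S_{n-k}$ be the part of $S_{reg}$ of codimension $k$, and let $\nu$ be the
measure equal to $\frac{\pi^k}{k!}dV_M[\Psi]$ on $S_{n-k}$, where $dV_M[\Psi]$
is Ohsawa's residue measure. By its definition, $\nu$ is the smallest positive
measure such that
\begin{equation}\label{e:res}
\limsup_{x\to+\infty}\int_{\{x-1<-\Psi<x\}}\chi e^{-\Psi}dV_M\le\int_S\chi\,d\nu
\end{equation}
for continuous $\chi\ge0$ with compact support. We need this only for supports
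in an open set where $S$ is smooth and equal to $\Psi^{-1}(-\infty)$.

Let $(E,h)$ be a Hermitian holomorphic vector bundle on $M$, and let $f$ be a
holomorphic section of $(K_M\otimes E)|_S$. We write
\[
\|f\|^2=\int_S|f|^2_h\,d\nu
=\sum_{k=1}^n\frac{\pi^k}{k!}\int_{S_{n-k}}|f|^2_h\,dV_M[\Psi].
\]
An \emph{extension} of $f$ to an open set $D$ is a holomorphic section $F$ of
$K_M\otimes E$ on $D$ equal to $f$ on $S\cap D$. The measure $|F|^2_hdV_M$ does
not depend on $dV_M$, and we omit $dV_M$ from such integrals. Curvature
inequalities are in the sense of Nakano, a scalar $(1,1)$-form being tensored
with $\mathrm{Id}_E$.

\begin{Definition}
The pair $(M,S)$ satisfies condition $(ab)$ if there is a closed set
$X\subset M$ such that:

$(a)$ for each coordinate neighborhood $U$, every $L^2$ holomorphic function on
$U\setminus X$ extends holomorphically to $U$ with the same norm;

$(b)$ $M\setminus X$ is Stein and meets every irreducible component of $S$, and
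$S_{sing}\subset X$.
\end{Definition}

Applying $(a)$ to the function $1$ shows that $X$ has measure zero. By $(b)$ and
the identity theorem, a holomorphic section on $M$ which equals $f$ on
$S\setminus X$ equals $f$ on $S$.

\section{Main theorems}

The conditions on the weight in \cite{GZ} are conditions on a second primitive.

\begin{Definition}
A smooth function $Q$ on $(-A,+\infty)$ is admissible if $Q,Q',Q''$ are
positive, $\log Q$ is concave, and $L:=\lim_{x\to+\infty}Q'(x)$ is finite.
\end{Definition}

Let $c>0$ be smooth on $(-A,+\infty)$, with
$\int_{-A}^\infty c(x)e^{-x}dx<\infty$. For the first theorem, suppose that $A$
is finite and that $\beta:=\lim_{x\to-A}c(x)e^{-x}$ exists in $(0,+\infty)$.
Given $\delta>0$, put
\begin{equation}\label{e:Q1}
Q(x)=\frac{\beta}{\delta^2}+\int_{-A}^x\Big(\frac\beta\delta
+\int_{-A}^{y}c(u)e^{-u}du\Big)dy .
\end{equation}
Inequality (2.1) of \cite{GZ} says that $Q'^2>QQ''$, so it implies that $Q$ is
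admissible. The function called $s$ there is $Q/Q'$.

\begin{Theorem}[{\cite[Theorem 2.1]{GZ}}]\label{t:1}
Suppose that the function \eqref{e:Q1} is admissible. Let $(M,S)$ satisfy
$(ab)$, let $h$ be smooth, and let $\Psi\in\#_A(S)\cap C^\infty(M\setminus S)$.
Assume that on $M\setminus(S\cup X)$

1) $i\Theta_{he^{-\Psi}}\ge0$;

2) $a(-\Psi)\,i\Theta_{he^{-\Psi}}+\ddbar\Psi\ge0$ for some function $a$ with
$0<a\le Q/Q'$.

\noindent Then every $f$ with $\|f\|<\infty$ has an extension $F$ to $M$ such
that
\[
\int_Mc(-\Psi)|F|^2_h\le
\Big(\frac\beta\delta+\int_{-A}^\infty c(x)e^{-x}dx\Big)\|f\|^2 .
\]
The constant is optimal.
\end{Theorem}

For the second theorem, allow $A=+\infty$, drop the assumption on $\beta$, and
put
\begin{equation}\label{e:Q2}
Q(x)=\int_{-A}^x\int_{-A}^yc(u)e^{-u}du\,dy .
\end{equation}
The condition imposed on $c$ in \cite{GZ} is again $Q'^2>QQ''$.

\begin{Theorem}[{\cite[Theorem 2.2]{GZ}}]\label{t:2}
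Suppose that the function \eqref{e:Q2} is admissible. Let $(M,S)$ satisfy
$(ab)$, and let $\Psi\in\#_A(S)$ be plurisubharmonic on $M$ and smooth on
$M\setminus(S\cup X)$. Assume either that $h$ is smooth and
$i\Theta_{he^{-\Psi}}\ge0$ on $M\setminus(S\cup X)$, or that $E$ is a line
bundle and $h$ is a semipositive singular metric. Then every $f$ with
$\|f\|<\infty$ has an extension $F$ to $M$ such that
\[
\int_Mc(-\Psi)|F|^2_h\le\Big(\int_{-A}^\infty c(x)e^{-x}dx\Big)\|f\|^2 .
\]
The constant is optimal.
\end{Theorem}

From now on we write
\[
t=-\Psi,\qquad H=he^{-\Psi}.
\]
In both theorems $c(-\Psi)h=Q''(t)H$ and the constant is $L$. Both will follow
from the Stein case:

\begin{Proposition}\label{p:stein}
Let $M$ be Stein, $S$ a closed submanifold, $h$ smooth,
$\Psi\in\#_A(S)\cap C^\infty(M\setminus S)$, and $Q$ admissible. Assume that on
$M\setminus S$
\begin{equation}\label{e:curv}
i\Theta_H\ge0,\qquad i\Theta_H+\frac{Q'(t)}{Q(t)}\,\ddbar\Psi\ge0 .
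\end{equation}
Then every $f$ with $\|f\|<\infty$ has an extension $F$ to $M$ such that
\[
\int_MQ''(t)|F|^2_H\le L\|f\|^2 .
\]
\end{Proposition}

\section{Some results used in the proofs}

\subsection{An inequality for minimal extensions}

The only $L^2$ estimate we quote is H\"ormander's \cite{Hor}, in Demailly's
form.

\begin{Lemma}[{\cite{De82}, \cite[Chapter VIII, \S4]{De}}]\label{l:H}
Let $(Y,\omega)$ be a complete K\"ahler manifold of dimension $n$, and let $E$
carry a smooth metric with curvature $i\Theta\ge0$. Put
$B=[i\Theta,\Lambda_\omega]$. Let $g$ be a $\dbar$-closed $E$-valued $(n,1)$-form
in $L^2$. Suppose that $\lambda\ge0$ is an integrable function and that
$|\langle g,\alpha\rangle|^2\le\lambda\langle B\alpha,\alpha\rangle$ pointwise
for all $E$-valued $(n,1)$-forms $\alpha$. Then $\dbar u=g$ has a solution with
$\int_Y|u|^2dV_\omega\le\int_Y\lambda\,dV_\omega$.
\end{Lemma}

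\begin{Lemma}\label{l:key}
Let $Y$ be Stein, $H$ a smooth metric on $E$, and $t$ a smooth real function on
$Y$. Let $q>0$ be a smooth log-concave function on an interval containing
$t(Y)$, such that
\begin{equation}\label{e:curvq}
i\Theta_H-\frac{q'(t)}{q(t)}\,\ddbar t\ge0 .
\end{equation}
Let $F$ be a holomorphic section of $K_Y\otimes E$ for which
$(q'^2/q)(t)|F|^2_H$ and $q''(t)|F|^2_H$ are integrable. Assume that
\begin{equation}\label{e:orth}
\int_Yq'(t)\langle F,G\rangle_H=0
\quad\text{for all holomorphic $G$ with }\int_Yq(t)|G|^2_H<\infty .
\end{equation}
Then $\int_Yq''(t)|F|^2_H\le0$.
\end{Lemma}

\begin{proof}
We omit the argument $t$. Put $\kappa=-(\log q)''\ge0$, so that
$\kappa q=q'^2/q-q''$. Give $E$ the metric $qH$. By \eqref{e:curvq},
\[
i\Theta_{qH}=i\Theta_H-\frac{q'}q\,\ddbar t+\kappa\,i\partial t\wedge\dbar t
\ \ge\ \kappa\,i\partial t\wedge\dbar t .
\]
By \eqref{e:orth}, the form $v=(q'/q)F$ is orthogonal in $L^2(qH)$ to the
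holomorphic sections. Hence it is the solution of least norm of
\[
\dbar v=g:=-\kappa\,\dbar t\wedge F .
\]
Since $Y$ is Stein, it has a complete K\"ahler metric
$\omega\ge\kappa\,i\partial t\wedge\dbar t$: take $\ddbar$ of a rapidly
increasing convex function of a strictly plurisubharmonic exhaustion. With norms
taken in $qH$ and $\omega$, we have $|g|^2\le\kappa|F|^2$, so $g\in L^2$. Also
\[
|\langle g,\alpha\rangle|^2\le\kappa^2|F|^2\,|(\dbar t\wedge\cdot)^*\alpha|^2
\le\kappa|F|^2\langle B\alpha,\alpha\rangle .
\]
Lemma \ref{l:H} with $\lambda=\kappa|F|^2$ gives
\[
\int_Y\frac{q'^2}{q}|F|^2_H=\int_Yq|v|^2_H\le\int_Y\kappa q|F|^2_H
=\int_Y\Big(\frac{q'^2}q-q''\Big)|F|^2_H .\qedhere
\]
\end{proof}

\subsection{Two standard facts on holomorphic sections}

\begin{Lemma}\label{l:limit}
Let $S\subset M$ be a closed submanifold, let the open sets $D_j$ increase to
$M$, and let $F_j$ be an extension of $f$ to $D_j$. Let $h_j$ be metrics on
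$E|_{M\setminus S}$, possibly singular if $E$ is a line bundle. Suppose that
they converge pointwise to $h_\infty$ and are locally bounded below on
$M\setminus S$, uniformly in $j$. If
$\limsup_j\int_{D_j}|F_j|^2_{h_j}\le C<\infty$, then a subsequence converges
locally uniformly on $M$ to an extension $F$ with $\int_M|F|^2_{h_\infty}\le C$.
\end{Lemma}

\begin{proof}
By the mean value inequality, the $F_j$ are locally uniformly bounded on
$M\setminus S$. Near a point of $S$, choose coordinates with
$S\subset\{z_n=0\}$. The maximum principle on discs $|z_n|\le r$ gives a uniform
bound there too. Now apply Montel's theorem and Fatou's lemma.
\end{proof}

The next fact is the classical extension theorem of Thullen type.

\begin{Lemma}\label{l:thullen}
Let $S\subset M$ be a proper closed subvariety. Let $F$ be a holomorphic section
of a vector bundle on $M\setminus S$ which extends holomorphically near some
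point of each irreducible component of $S$. Then $F$ extends holomorphically to
$M$.
\end{Lemma}

\begin{proof}
Let $S'$ be a component of codimension one. Near a point of the connected
manifold $S'\cap S_{reg}$, write $S=\{z_n=0\}$ and
$F=\sum_{j\in\mathbb Z}a_j(z')z_n^j$. By the identity theorem for the $a_j$ with
$j<0$, the set of points near which $F$ extends is open and closed in
$S'\cap S_{reg}$. It is nonempty, so it is all of $S'\cap S_{reg}$. What remains
of $S$ is an analytic set of codimension at least two, which is removable.
\end{proof}

\section{Proofs of the main theorems}

\subsection{Proof of Proposition \ref{p:stein}}

Fix an extension $\tilde F$ of $f$ to $M$, by Cartan's Theorem B, and a Stein
open set $D\Subset M$. Since $\Psi$ is upper semicontinuous, $t\ge t_0$ on $D$
for some $t_0>-A$. For $0<\eps\le1/L$ put
\[
q=1-e^{-\eps Q}.
\]
Then
\begin{equation}\label{e:q}
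q'=\eps Q'e^{-\eps Q},\qquad
q''=\eps Q''e^{-\eps Q}-\eps Q'q',\qquad
\frac{q'}q=\frac{Q'}Q\cdot\frac{\eps Q}{e^{\eps Q}-1}.
\end{equation}
The two factors of $q'/q$ are positive and nonincreasing, and the second is less
than $1$. So $q$ is log-concave, and \eqref{e:curvq} is a convex combination of
the two inequalities \eqref{e:curv}. With $C=q'(t_0)/q(t_0)$ we also have
\begin{equation}\label{e:bounds}
q'\le Cq,\qquad -\eps Lq'\le q''\le q'^2/q\le Cq'\qquad\text{on }[t_0,+\infty).
\end{equation}

\medskip
\emph{Step 1. The fixed extension.} We claim that
\begin{equation}\label{e:abel}
N_\eps:=\int_Dq'(t)|\tilde F|^2_H<\infty,\qquad
\limsup_{\eps\to0}N_\eps\le\|f\|^2 .
\end{equation}
Let $m(x)=\int_{D\cap\{x-1<t<x\}}|\tilde F|^2_H$. Then
$m(x)\le e^x\int_D|\tilde F|^2_h$, and $\limsup_{x\to\infty}m(x)\le\|f\|^2$ by
\eqref{e:res}. Since $Q'$ increases to $L$, we have
$q'(t)\le e^{\eps L}\int_t^{t+1}q'(x)dx$. Moreover $q'\le\eps L$ and
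$\int_{t_0}^\infty q'\le1$. By Fubini's theorem, for every $T>t_0$,
\[
N_\eps\le e^{\eps L}\int_{t_0}^\infty q'(x)m(x)dx
\le e^{\eps L}\Big(\eps L\int_{t_0}^Tm(x)dx+\sup_{x\ge T}m(x)\Big).
\]
Letting $\eps\to0$ and then $T\to\infty$ proves \eqref{e:abel}.

\medskip
\emph{Step 2. The minimal extension.} Since $\eps L\le1$, the function
$q'(x)e^x$ is increasing. So $q'(t)H$ is at least a positive constant times $h$
on $D$. The holomorphic sections on $D$ with $\int_Dq'(t)|F|^2_H<\infty$
therefore form a Hilbert space, in which the extensions of $f$ form a closed
affine subspace containing $\tilde F$. Let $F$ be its element of least norm.

Choose a holomorphic function on $M$ which vanishes on $S$ and whose zero set
$Z$ is nowhere dense. Then $Y=D\setminus Z$ is Stein and $t$ is smooth on $Y$.
Let $G$ be holomorphic on $Y$ with $\int_Yq(t)|G|^2_H<\infty$. As
$q(t)\ge q(t_0)>0$, we have $\int_Y|G|^2_he^{-\Psi}<\infty$. Thus $G$ is square
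integrable and extends across $Z$. It vanishes on $S\cap D$, because $e^{-\Psi}$
is not integrable near any point of $S$. By \eqref{e:bounds}, $G$ belongs to our
Hilbert space, so the minimality of $F$ gives \eqref{e:orth}.

The integrability hypotheses of Lemma \ref{l:key} also follow from
\eqref{e:bounds}. Hence $\int_Dq''(t)|F|^2_H\le0$. Inserting \eqref{e:q} and
using minimality again, we obtain
\begin{equation}\label{e:main}
\int_DQ''(t)e^{-\eps Q(t)}|F|^2_H\le\int_DQ'(t)q'(t)|F|^2_H
\le L\int_Dq'(t)|F|^2_H\le LN_\eps .
\end{equation}

\medskip
\emph{Step 3. The limit.} Exhaust $M$ by Stein open sets $D_j\Subset M$. By
\eqref{e:abel} and \eqref{e:main}, there are $\eps_j\to0$ and extensions $F_j$
to $D_j$ with
\[
\int_{D_j}Q''(t)e^{-\eps_jQ(t)}|F_j|^2_H\le L\|f\|^2+1/j .
\]
Lemma \ref{l:limit} completes the proof. \qed

\subsection{Proof of Theorem \ref{t:1}}

Conditions 1) and 2) imply \eqref{e:curv}, because $a\le Q/Q'$. Proposition
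\ref{p:stein} on $M\setminus X$ gives an extension $F$ to $M\setminus X$ with
the required estimate. The weight $c(-\Psi)$ is positive and continuous on
$M\setminus S$, so $F$ extends across $X\setminus S$ by $(a)$. By $(b)$ and
Lemma \ref{l:thullen}, it then extends to $M$. As noted in Section 1, it equals
$f$ on $S$ and the integral is unchanged. Optimality is checked in Subsection
\ref{s:opt}. \qed

\subsection{Proof of Theorem \ref{t:2}}

The estimate on $M\setminus X$ is obtained in the same way. Crossing $X$ takes
more care, since $\Psi$ may now be unbounded along $X$ and $c$ may tend to zero.
We use the following maximum principle. The idea of studying such sets by
extension from complex lines is found in Pflug and Zwonek \cite{PZ}.

\begin{Lemma}\label{l:hull}
Let $X$ be as in condition $(ab)$. If holomorphic sections of a vector bundle on
$M$ converge locally uniformly on $M\setminus X$, then they converge locally
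uniformly on $M$.
\end{Lemma}

\begin{proof}
Let $U$ be a coordinate unit ball centered at a point of $X$, over which the
bundle is trivial. Write $z=(z_1,z')$ and $\Delta=U\cap\{z'=0\}$. After a
rotation, $\Delta\not\subset X$.

Suppose that $\Delta\cap X$ contains a compact connected set with two points
$z_1=\zeta_1$ and $z_1=\zeta_2$, $\zeta_1\ne\zeta_2$. Then
$P=(z_1-\zeta_1)(z_1-\zeta_2)$ has a bounded holomorphic square root on
$\Delta\setminus X$. This root extends to an $L^2$ holomorphic function on the
Stein manifold $U\setminus X$. For $n=1$ there is nothing to prove; for $n>1$
use Proposition \ref{p:stein} with $h=1$, $\Psi=(n-1)\log|z'|^2$, $A=0$ and
$Q(x)=e^{-x}+x-1$, for which $\nu$ is a multiple of Lebesgue measure. By $(a)$
the root extends to $U$. Then $P$ is the square of a holomorphic function on
$\Delta$, which is impossible.

So the compact subsets of $\Delta\cap X$ are totally disconnected. Hence $0$ has
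an open neighborhood $V\Subset\Delta$ with $\partial V\cap X=\emptyset$. For
small $r$, the set $\partial V\times\{|z'|\le r\}$ is compact in $U\setminus X$.
By the maximum principle in $z_1$, uniform convergence on it implies uniform
convergence on $V\times\{|z'|\le r\}$.
\end{proof}

We first note that the conclusion of Proposition \ref{p:stein} holds on
$M\setminus X$ for \emph{every} admissible function. For smooth $h$ this is
clear: $\Psi$ is plurisubharmonic, so \eqref{e:curv} holds.

For singular $h$, choose a holomorphic section of $E$ on $M\setminus X$ which is
not identically zero on any component of $M\setminus X$ or of $S\setminus X$.
Add its zero set to $X$; this preserves $(ab)$. Now $E$ is trivial on
$M\setminus X$, and $h=e^{-\varphi}$ there with $\varphi$ plurisubharmonic. On a
Stein manifold every plurisubharmonic function is a decreasing limit of smooth
ones \cite{FN}, say $\varphi_j\downarrow\varphi$. Apply Proposition
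\ref{p:stein} to the metrics $e^{-\varphi_j}\le h$, and then Lemma
\ref{l:limit}.

Next let $Q$ be given by \eqref{e:Q2}, and for $0<\eta\le1$ put
$Q_\eta=Q^2/(Q+\eta)$. The function $1/Q_\eta=Q^{-1}+\eta Q^{-2}$ is a sum of
log-convex functions, so $Q_\eta$ is log-concave. Further,
\[
Q_\eta'=\Big(1-\frac{\eta^2}{(Q+\eta)^2}\Big)Q',\qquad
Q_\eta''=\Big(1-\frac{\eta^2}{(Q+\eta)^2}\Big)Q''+\frac{2\eta^2Q'^2}{(Q+\eta)^3}.
\]
Thus $Q_\eta$ is admissible with the same $L$, and there is an extension
$F_\eta$ to $M\setminus X$ with
\[
\int_{M\setminus X}Q_\eta''(t)e^t|F_\eta|^2_h\le L\|f\|^2 .
\]
Since $Q$ grows linearly, the last term of $Q_\eta''$ shows that
$Q_\eta''(x)e^x$ has a positive lower bound on each interval $[t_0,+\infty)$,
$t_0>-A$. Also $h$ is locally bounded below on $M$. So $F_\eta$ extends to $M$
by $(a)$.

As $\eta\to0$, $Q''_\eta\to Q''$ locally uniformly. By Lemma \ref{l:limit}, a
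sequence of the $F_\eta$ converges locally uniformly on $M\setminus X$ to an
extension $F$ with the required estimate. By Lemma \ref{l:hull}, $F$ is
holomorphic on $M$. \qed

\begin{Remark}
Only two derivatives of $Q$ were used, and Lemma \ref{l:H} holds, with the same
proof, for metrics of class $C^2$. So in both theorems $c$ may be merely
continuous, as observed in \cite{GZ}.
\end{Remark}

\subsection{Verification of optimality}\label{s:opt}

We use the examples of \cite{GZ}, with a smooth version of the one for Theorem
\ref{t:1}. In $\mathbb C^n$ let $S=\{0\}$, let $E$ be the trivial line bundle,
and let $f=dz=dz_1\wedge\dots\wedge dz_n$. Put $\xi=n\log|z|^2$. The image of
the measure $|dz|^2dV_M$ under $\xi$ is $be^\xi d\xi$ for a constant $b>0$. In
both examples $h$ and $\Psi$ are radial, and $h\to1$ and $\Psi-\xi\to0$ at the
origin. Hence $\|f\|^2=b$. By the mean value inequality on spheres, $dz$
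minimizes $\int_Mc(-\Psi)|F|^2_h$ among all extensions.

For Theorem \ref{t:2}, take $M=\{\xi<A\}$, $h=1$ and $\Psi=\xi$. The minimum is
$b\int_{-A}^\infty c(x)e^{-x}dx$, so equality holds.

For Theorem \ref{t:1}, take $M=\mathbb C^n$ and, for a positive integer $N$,
\[
\rho_N=\tfrac1N\log\big(1+e^{N(\xi-A)}\big),\qquad
\Psi=\xi-\rho_N<A,\qquad h=e^{-(1+\delta)\rho_N}.
\]
The function $\rho_N$ is smooth and plurisubharmonic. Off the origin,
\[
i\Theta_H=\ddbar(\xi+\delta\rho_N)\ge0,\qquad
\tfrac1\delta\,i\Theta_H+\ddbar\Psi=\big(1+\tfrac1\delta\big)\ddbar\xi\ge0 .
\]
Since $Q/Q'$ is nondecreasing with initial value $1/\delta$, the hypotheses hold
with $a\equiv1/\delta$. The minimum is
$b\int_{\mathbb R}c(\rho_N-\xi)e^{\xi-(1+\delta)\rho_N}d\xi$. As $N\to\infty$,
$\rho_N\to\max(\xi-A,0)$. By Fatou's lemma, the lower limit of these minima is
at least
\[
b\int_{-\infty}^Ac(-\xi)e^\xi d\xi+b\int_A^\infty\beta e^{-\delta(\xi-A)}d\xi
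=\Big(\int_{-A}^\infty c(x)e^{-x}dx+\frac\beta\delta\Big)\|f\|^2 .
\]
So neither constant can be lowered, for any allowed $A$, $\delta$ and $c$. \qed

\end{document}
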